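# Generic multiplicity of Markovian Nash equilibria in financial markets with asymmetric information and risk averse market makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çetin and Danilova proved that the continuous-time Kyle model with risk averse market makers has a Markovian equilibrium. We show that this equilibrium is typically not unique. For a Baire generic value distribution in their class, and for every positive level of risk aversion, there is a continuum of Markovian equilibria. Any distribution in the class acquires this property after an arbitrarily small change on an event of arbitrarily small probability. The proof derives a scaling limit of the equilibrium forward–backward system in the tail of the order flow, finds two solutions of the limit that survive perturbation, and implants infinitely many copies of them by a fixed-point argument.

## 1. Introduction

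This paper asks whether the continuous-time model of insider trading with risk averse market makers determines its equilibrium. We show that, for most value distributions in the sense of Baire category, it does not.

The model descends from Kyle [8] and Back [1]. An insider who knows the value $V$ of an asset hides her orders among those of noise traders, and competing market makers set the price from the total demand $Y$. Subrahmanyam [12] made the market makers risk averse in a one-period model. Çetin and Danilova [4] solved the continuous-time problem. For $N$ market makers with risk aversion $\rho$, they obtained an equilibrium with price $H(t,Y_t)$ from the system

$$H_t+\tfrac12\sigma^2H_{yy}=0,\tag{1.1}$$

$$dY_t=\sigma\,dB_t-\frac{\sigma^2\rho}{2N}\,Y_tH_y(t,Y_t)\,dt,\qquad Y_0=0,\tag{1.2}$$

$$H(1,Y_1)\overset d=V.\tag{1.3}$$

They solved the system by Schauder's theorem, which gives no information on uniqueness. To our knowledge that question has remained open.

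The neighbouring results suggest a positive answer, at least for small $\rho$. When $\rho=0$, the law of $Y_1$ does not depend on $H$, so (1.3) has only one increasing solution. Uniqueness for risk neutral market makers was proved in [1] and extended to a larger class of pricing rules by Cho [5]. Qiao and Zhang [11] obtain it over short horizons, in a model with bounded trading rates and general pricing rules. Monteiro and Tourky [10] recently proved it in the one-period Gaussian model. When a risk averse dealer faces a bounded exogenous demand, Kramkov and Pulido [7] prove uniqueness for small risk aversion. For other forms of risk aversion in the Kyle model, Back, Cocquemas, Ekren and Lioui [2] and Bose and Ekren [3] establish existence, and [3] reports numerical convergence of the fixed-point iteration.

Our main result goes the other way. Write $V=f(\eta)$ with $\eta$ standard normal and $f$ bounded, strictly increasing and $C^1$, as in [4]. Theorem 5.1 provides a comeagre set of such $f$ for which the market has a continuum of equilibria, simultaneously for all $\rho>0$, $\sigma>0$ and $N\ge2$. In particular, no smallness condition on $\rho$ and on the range of $V$ implies uniqueness.

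The multiplicity comes from large orders. Near a high level $A$ of demand, and during the last $O(A^{-2})$ units of time, a jump of size $O(1/A)$ in $H(1,\cdot)$ has an effect of order one on (1.2), however small $\rho$ is. Rescaling produces a tail model in which neither $\rho$ nor the rest of the distribution appears (Lemma 4.1). We exhibit two placements of five jumps that give the same distribution of values in the tail model (Proposition 4.1). This is the heart of the paper. The choice between the two placements can then be made independently at infinitely many levels.

From [4] we take the passage from (1.1)–(1.3) to an equilibrium and the Girsanov representation of $Y$. The topological tools are classical: the theorems of Poincaré–Miranda [9] and Schauder–Tychonoff, and the Banach–Mazur game [6].

Section 2 recalls the market, and Section 3 writes the system as an equation for a measure. Section 4 proves that this equation generically has a continuum of solutions. Section 5 returns to equilibria, and Section 6 discusses the scope of the result.

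## 2. Market structure

The market is that of [4]. Let $\mathcal C$ be the set of bounded, strictly increasing $C^1$ functions on $\mathbb R$. The asset pays $V=f(\eta)$ at time 1, where $f\in\mathcal C$ and $\eta$ is standard normal. The interest rate is zero.

Noise traders hold $\sigma B_t$ shares, where $B$ is a Brownian motion independent of $\eta$. A risk neutral insider knows $V$, observes prices and holds $X_t$ shares. There are $N\ge2$ market makers with utility $-e^{-\rho x}$. They observe only $Y=X+\sigma B$, share the orders equally and quote $H(t,Y_t)$.

**Definition 2.1.** A *pricing rule* is a function $H\in C^{1,2}$, strictly increasing in $y$, such that $H^2(1,\sigma B_1)+\int_0^1H^2(t,\sigma B_t)\,dt$ is integrable. A strategy $X$ is *admissible* if it is absolutely continuous, starts from zero and is adapted to the insider's information, and if, given each value of $V$, both $\int_0^1H^2(t,Y_t)\,dt$ and the negative part of her wealth $\int_0^1(V-H(t,Y_t))\,dX_t$ are integrable.

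**Definition 2.2.** A pricing rule $H$ and an admissible $X$ form an *equilibrium* if:

(i) given each value of $V$, the strategy $X$ maximises the insider's expected wealth among admissible strategies;

(ii) each market maker's utility is a martingale in the filtration of $Y$, her wealth being
$$-\frac1N\int_0^tY_s\,dH(s,Y_s)+\mathbf 1_{\{t=1\}}\frac{Y_1}{N}\big(H(1,Y_1)-V\big).$$

We equip $\mathcal C$ with the metric
$$\|f-g\|_\infty+\sum_{j\ge1}2^{-j}\min\Big(1,\sup_{[-j,j]}|f'-g'|\Big).$$
The bounded nondecreasing $C^1$ functions are complete in this metric, and $\mathcal C$ is a $G_\delta$ subset of them. Hence comeagre subsets of $\mathcal C$ are dense.

## 3. Characterisation of equilibrium

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\varphi_s$ be the centred normal density with variance $s$.

**Theorem 3.1** ([4], Theorems 4.1, 5.1 and 5.2). *Let $f\in\mathcal C$. There is a pair $(H,Y)$, with $H$ bounded, satisfying (1.1), (1.2) and $H(1,\cdot)=f\circ\Phi^{-1}\circ F$, where $F$ is the distribution function of $Y_1$. For each such pair there is an equilibrium $(H,X)$ whose total demand has the law of $Y$.*

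In [4] the second assertion is stated for the pair given by their Theorem 4.1, which is an arbitrary fixed point of the operator used in its proof. The pairs above are exactly those fixed points.

After dividing $Y$ by $\sigma$, we may take $\sigma=1$. The only remaining parameter is $k=\sigma\rho/(2N)$.

For a finite measure $\mu$ on $\mathbb R$ with mass $|\mu|$, put $\lambda^\mu(t,y)=\int\varphi_{1-t}(y-a)\,\mu(da)$. This equals $H_y$ when $dH(1,\cdot)=\mu$, and $\int_0^1\sup_y\lambda^\mu(t,y)\,dt\le|\mu|$. Consider
$$dY_t=dB_t-kY_t\lambda^\mu(t,Y_t)\,dt,\qquad Y_0=0.\tag{3.1}$$
Let $F^{k,\mu}$ be the distribution function of $Y_1$, and let $Q^{k,\mu}=(F^{k,\mu})^{-1}\circ\Phi$. Let $\mathcal M_K$ be the set of measures of mass at most $K$. It is convex, and compact in the vague topology.

**Lemma 3.1.** *Equation (3.1) has a unique strong solution on $[0,1]$. Its law is equivalent to Wiener measure, with density at most $e^{k|\mu|}$. The density of $Y_1$ is*
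$$\varphi(y)\,e^{-k\int_0^yz\,\mu(dz)}\;\mathbb E\exp\int_0^1\Big\{k\lambda^\mu(t,\omega_t)-\frac k2\lambda^\mu(t,0)-\frac{k^2}2\omega_t^2\lambda^\mu(t,\omega_t)^2\Big\}dt,\tag{3.2}$$
*where $\omega$ is a Brownian bridge from $0$ to $y$. On $(0,\infty)\times\mathcal M_K$, the function $F^{k,\mu}$ depends continuously on $(k,\mu)$ in the uniform norm, and $Q^{k,\mu}$ does so for locally uniform convergence.*

*Proof.* The drift is locally Lipschitz for $t<1$, and Gronwall's lemma gives $\sup|Y|\le e^{k|\mu|}\sup|B|$. This proves the first assertion.

The next computation is that of [4, Lemma 4.2]. The function $J(t,y)=\int_0^yz\lambda^\mu(t,z)\,dz$ is nonnegative and satisfies $J_t+\frac12J_{yy}=\lambda^\mu-\frac12\lambda^\mu(t,0)$. By Itô's formula, the Girsanov density at time $t$ equals $e^{-kJ(t,\omega_t)}$ times the exponential in (3.2), with the integral taken over $[0,t]$. It is therefore bounded by $e^{k|\mu|}$. Its limit at $t=1$ is positive because, under Wiener measure, $\int_0^1\lambda^\mu(t,\omega_t)^2dt$ is the quadratic variation of a bounded martingale. Conditioning on the endpoint gives (3.2).

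If $(k,\mu)$ converges, the drifts and their $y$-derivatives converge locally uniformly on $[0,1)\times\mathbb R$. The drift on $[s,1]$ contributes $O(\sqrt{1-s})\sup|B|$, uniformly along the sequence. Thus $Y_1$ converges almost surely. The limiting distribution function is continuous and strictly increasing, which gives the last assertion. ∎

Write $Q_\#\gamma$ for the image of a measure $\gamma$ under a map $Q$. The pairs in Theorem 3.1 correspond to the solutions $\mu$ of
$$\mu=Q^{k,\mu}_\#\,df,\tag{3.3}$$
through $H(1,\cdot)=f\circ(Q^{k,\mu})^{-1}$.

## 4. The main result and its proof

**Theorem 4.1.** *There is a comeagre set of $f\in\mathcal C$ for which, for every $k>0$, equation (3.3) has continuum many solutions. Given $f_0\in\mathcal C$ and $R_0,\varepsilon>0$, some $f$ with this property satisfies $f=f_0$ on $[-R_0,R_0]$ and $\|f-f_0\|_\infty<\varepsilon$.*

We first introduce the tail model and collect four lemmata about it. We then show that it has two solutions, and finally prove the theorem.

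### The tail model

Fix $n\ge1$. Time now runs over $t\le0$, and we write $x=\sqrt{-t}$. Let $\mathbb W$ be the $\sigma$-finite measure on paths given by
$$Y_{-\tau}=Y_0-n\tau+B_\tau,\qquad \tau\geq0,$$
where $Y_0$ has law $e^{-ny}dy$ and $B$ is an independent Brownian motion. The identity
$$e^{-ny'}\varphi_s(y-y'+ns)=e^{-ny-n^2s/2}\varphi_s(y'-y)$$
shows that $Y_t$ has law $e^{-ny+n^2t/2}dy$, and that $Y$ is a Brownian motion in forward time for the filtration $\mathcal F_t=\sigma(Y_s:s\le t)$.

A *configuration* consists of at most five points $a_0<a_1<\cdots$, called *barriers*, with weights $w_i>0$. Put $\bar w_j=w_0+\dots+w_j$ and
$$U_i(t,y)=w_i\Phi\Big(\frac{y-a_i}{x}\Big),\qquad U=\sum_iU_i,\qquad\beta=U_y\ge0,$$
$$Z_t=\exp\Big(U(t,Y_t)-\frac12\int_{-\infty}^t\beta(s,Y_s)^2ds\Big),\qquad\mathbb P=Z_0\,\mathbb W.$$

Since $U$ solves the backward heat equation, $Z$ is the stochastic exponential of $\int\beta\,dY$. It is bounded and positive, and $Z_{-\infty}=1$. Under $\mathbb P$, therefore, $Y$ is a Brownian motion with drift $\beta$, and $e^{-2U(t,Y_t)}$ is a bounded martingale.

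For a configuration of five barriers, set $a_5=\infty$ and
$$m_j(a,w)=\mathbb P(a_j<Y_0<a_{j+1})=e^{\bar w_j}\int_{a_j}^{a_{j+1}}e^{-n\zeta}\,\mathbb E\,e^{-\frac12\int_0^\infty\beta(-\tau,\,\zeta-n\tau+B_\tau)^2d\tau}\,d\zeta.\tag{4.1}$$
Translating all barriers by $c$ multiplies each $m_j$ by $e^{-nc}$.

**Lemma 4.1.** *The functions $m_j$ are continuous. Let $\mu$ have compact support, and put*
$$\kappa(k,\mu)=\exp\Big(-k\int_{(0,\infty)}z\,\mu(dz)-\frac k2\int_0^1\lambda^\mu(t,0)\,dt\Big),$$
$$y_i=A+\frac{na_i}A,\qquad\mu_A=\mu+\frac1{kA}\sum_{i=0}^4w_i\delta_{y_i}.$$
*Then, as $A\to\infty$,*
$$\frac{A}{n\varphi(A)}\big[F^{k,\mu_A}(y_{j+1})-F^{k,\mu_A}(y_j)\big]\longrightarrow\kappa(k,\mu)\,e^{-2\bar w_j}m_j(a,w).$$
*The convergence is uniform for $k$ and $(a,w)$ in compact sets and for $\mu\in\mathcal M_K$ supported in a fixed compact interval.*

*Proof.* It suffices to argue along sequences for which $(k,\mu,a,w)$ converges. In (3.2), put $y=A+n\zeta/A$ with $a_j<\zeta<a_{j+1}$. Then $\varphi(y)/\varphi(A)$ is at most $e^{-n\zeta}$ and converges to it. Also
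$$k\int_0^yz\,\mu_A(dz)\to k\int_{(0,\infty)}z\,\mu(dz)+\bar w_j.$$

Realise the bridge as $\omega_t=A+n\zeta_\tau/A$, where
$$\tau=\frac{(1-t)A^2}{n^2},\qquad\zeta_\tau=\zeta+B_\tau-\theta_A\tau,\qquad\theta_A=\frac{ny}A+\frac{n^2}{A^2}B_{A^2/n^2}.$$
Almost surely, $\theta_A\to n$ and $\omega_t/A\to t$ uniformly in $t$.

Write $\lambda^{\mu_A}=\lambda^\mu+\lambda'$. The terms of (3.2) that are linear in $\lambda'$ are $O(1/A)$. The function $|y|\lambda^\mu(t,y)$ is bounded for $t\le1/2$, and it tends to zero as $y\to\infty$, uniformly in $t$. Hence $\int\lambda^\mu(t,\omega_t)\,dt$ and $\int\omega_t^2\lambda^\mu(t,\omega_t)^2dt$ tend to zero. Finally,
$$k^2\int_0^1\omega_t^2\lambda'(t,\omega_t)^2dt=\int_0^{A^2/n^2}\frac{\omega_t^2}{A^2}\,\beta(-\tau,\zeta_\tau)^2d\tau\longrightarrow\int_0^\infty\beta(-\tau,\zeta-n\tau+B_\tau)^2d\tau.$$
Dominated convergence applies here because $\zeta$ is not a barrier and $\zeta_\tau\le-n\tau/2$ for large $\tau$. The cross term vanishes by the Cauchy–Schwarz inequality.

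The exponent in (3.2) is at most $k|\mu_A|$, so dominated convergence and (4.1) give the limit. The same domination proves the continuity of $m_j$. ∎

Put $D_i=2w_ie^{-na_i}/n$, and let $\mathbb Q_i$ be the probability measure $\mathbb W(\,\cdot\mid Y_0>a_i)$. Since $U_i(t,Y_t)=w_i\mathbb W(Y_0>a_i\mid\mathcal F_t)$,
$$\int_E2U_i(t,Y_t)\,d\mathbb W=D_i\,\mathbb Q_i(E),\qquad E\in\mathcal F_t.\tag{4.2}$$

**Lemma 4.2.** *For every $t\le0$,*
$$\int\big(1-e^{-2U(t,Y_t)}\big)\,d\mathbb P=\sum_iD_i.\tag{4.3}$$
*Adding barriers increases $\mathbb P(Y_t>y)$ for all $t$ and $y$. It decreases the density of $Y_0$ to the left of the added barriers.*

*Proof.* The left side of (4.3) is constant in $t$ by the martingale property. By (4.2), it equals
$$\sum_iD_i\,\mathbb E_{\mathbb Q_i}\Big[Z_t\,\frac{1-e^{-2U(t,Y_t)}}{2U(t,Y_t)}\Big].$$
Each integrand is bounded and tends to 1 as $t\to-\infty$. This proves (4.3).

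Under $(Z_0/Z_s)\mathbb W$, the drift is switched on only at time $s$. For these measures the second assertion is the comparison theorem for one-dimensional stochastic differential equations. Let $s\to-\infty$, using bounded convergence on the set $\{Y_t>y\}$, which has finite measure. The last assertion is read off from the integrand in (4.1). ∎

In the next two lemmata and in Proposition 4.1, $n$ is large, $c$ and $C$ denote positive absolute constants, and
$$L=n^{3/5},\qquad M=n^{9/10},\qquad\text{so that}\quad n\ll L^2\ll nL\ll M^2\ll n^2.$$
We take $|a_i|\le5n$ and $w_i=1/\Phi(-R_i)$, with *radii* $L\le R_i\le4n$. The leftmost barrier is denoted by $a_*$, and its radius $R_*$ is at least $n/4$. We use repeatedly that $e^{r^2/2}\Phi(-r)$ is decreasing, and that
$$\frac{\varphi(r)}{2r}\le\Phi(-r)\le\frac{\varphi(r)}r,\qquad r\ge1.$$

The *zone* of barrier $i$ at time $t$ is $[a_i-R_ix,\,a_i+R_ix]$. Its left end is the point where $U_i=1$. The *entrance time* is
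$$T=\inf\{t:Y_t\ge\min_i(a_i-R_ix)\}.$$
The path *enters through* $i$ if $T<0$ and $i$ attains this minimum at time $T$. Note that $Y_T\le a_*$, and that $Y_0>a_*$ implies $T<0$.

**Lemma 4.3.** *The paths that enter through $i$ have $\mathbb P$-mass at most $CD_i$. If $nx_1\ge R_i$, those that do so by time $-x_1^2$ have mass at most*
$$C\,\frac{nx_1}{R_i}\,D_i\,e^{-(nx_1-R_i)^2/2}.$$

*Proof.* Since $Z_T\le e^5$, it suffices to bound the $\mathbb W$-masses. By the strong Markov property,
$$\mathbb W(Y_t\ge a-Rx\text{ for some }t)\le\frac{\mathbb W(Y_0\ge a)}{\Phi(-R)}=\frac{e^{-na}}{n\Phi(-R)}.$$
Taking $(a,R)=(a_i,R_i)$ gives the first bound. For the second, take $R=nx_1$ and $a=a_i+(R-R_i)x_1$, so that $a-Rx\le a_i-R_ix$ whenever $x\ge x_1$. ∎

The next lemma says that a path crosses overlapping zones almost instantly, and rarely crosses a space between zones. Call an interval *free* at time $t$ if its distance from every zone is at least 2.

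**Lemma 4.4.** *Let $t=-x^2$ with $1/4\le x\le2$.*

(a) *Suppose that at time $t$ the zones, each shortened by $L/10$ at both ends, cover $[a_*-n/20,\,z]$. Let $n\le u\le n^2$. On $\{U(t,Y_t)\ge u\}$, the conditional probability that $Y<z$ throughout $[t,t+n^{-1/2}]$ is at most $2e^{-u}$.*

(b) *Suppose that $[y_1,y_2]$ is free at time $t$ and has length at least 4. If $Y\le y_1$ at a stopping time not earlier than $t$, the conditional probability that $Y$ reaches $y_2$ within a further time $\Delta\le4$ is at most $2e^{-(y_2-y_1-4)^2/(2\Delta)}$.*

(c) *For $u\le n^2$,*
$$\mathbb P\big(U(t,Y_t)\le u,\ Y_0>a_*\big)\le2e^u\sum_iD_i\,\Phi\Big(nx-R_*+4-\frac{a_i-a_*}x\Big).$$

*Proof.* Write $\beta_i=\partial_yU_i$.

(a) By the martingale property of $e^{-2U}$, the probability that $U$ ever falls to $u/2$ is at most $e^{-u}$. During the given time interval, the ends of the zones move by $O(n^{1/2})=o(L)$.

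At distance at least 2 inside zone $i$, we have $\beta_i\ge w_i\varphi(R_i-1)/2\ge n^2$. For $y\le a_*-n/20$, the bounds on $\Phi$ give $\beta\ge nU/80$. Hence $\beta\ge n^2/160$ as long as $U\ge u/2$ and $Y<z$.

Over the interval this drift moves the path by at least $n^{3/2}/160$, whereas $z-Y_t\le26n$. The Brownian increment compensates for the difference with probability at most $e^{-n^2}$.

(b) At a later time $-x'^2$ and for $y\in[y_1,y_2]$, the number $r=|y-a_i|/x'$ is at least $(R_i+1)x/x'$. Consequently
$$\beta_i=\frac{w_i\varphi(r)}{x'}\le\frac{w_i\,r\varphi(r)}{(R_i+1)x}\le4w_i\varphi(R_i+1)\le\frac15.$$
To cross the interval, the driving Brownian motion must therefore rise by $y_2-y_1-4$ from its running minimum. Lévy's theorem gives the bound.

(c) On $\{Y_0>a_*\}$ we have $1-e^{-2U(0,Y_0)}\ge1/2$. Use the martingale property, the bound $Z_t\le e^u$ on $\{U(t,Y_t)\le u\}$, and (4.2). They bound the left side by $2e^u\sum_iD_i\,\mathbb Q_i(U(t,Y_t)\le u)$.

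Now $U(t,Y_t)\le n^2$ forces $Y_t\le a_*-R_*x+1$, while $Y_t\ge a_i-nx^2+B_{x^2}$ under $\mathbb Q_i$. The claim follows. ∎

### Two solutions of the tail model

Call a continuous map $g$ from a box $\prod_i[z_i^-,z_i^+]\subset\mathbb R^q$ into $\mathbb R^q$ *crossing* if each $g_i$ is positive on one of the faces $\{z_i=z_i^\pm\}$ and negative on the other. This property survives uniformly small perturbations. By the Poincaré–Miranda theorem [9], a crossing map has a zero.

**Proposition 4.1.** *For large $n$ there exist weights $w$, a vector $m^*\in(0,\infty)^5$, an invertible matrix $\Lambda$, two disjoint boxes $\mathcal B_1,\mathcal B_2\subset\mathbb R^5$ and an affine parametrisation $z\mapsto a(z)$ of barriers such that:*

(i) *the map $z\mapsto\Lambda\big(m(a(z),w)-m^*\big)$ is crossing on each box;*

(ii) *the ranges of $a_3-a_1$ on the two boxes are disjoint.*

The following picture explains the construction but is not used in the proof. Paths enter in three bursts, at $x=3$, $1$ and $1/3$, through barriers 4, 1 and 0. The last burst ends in $(a_0,a_2)$. It determines $a_0$ and $a_1$ almost independently of the other barriers, and (4.3) then determines $a_4$.

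The middle burst is carried to a point near $n$, but its earliest part is carried beyond $a_4$. That part grows when the small zone 3 bridges the space between zones 1 and 4. Thus $m_4$ first rises and then falls as $a_3$ increases, which gives two choices of $a_3$. For either choice, $a_2$ remains available to adjust $m_3$.

*Proof.* **Step 1: The configurations.** Put $D=2/(n\Phi(-n))$, and take
$$R_0=\frac n3-L,\qquad R_1=n,\qquad R_2=M,\qquad R_3=4L.$$
Choose $R_4\in[3n,3n+41L]$ so that $D_4=De^{-200L^2}$ when $a_4$ equals $a_4^*:=n+80L+R_4$. This is possible because $\log(D_4/D)$ is $-80nL+O(L^2)$ at the left end of that interval and $2nL+O(L^2)$ at the right end.

All estimates below are uniform over the configurations
$$|a_1|\le\frac1n,\qquad d:=a_1-a_0\in\Big[\frac{4n}9-3L,\ \frac{4n}9\Big],\qquad|a_4-a_4^*|\le\frac1n,$$
$$a_2=n-M+bL,\quad0\le b\le19,\qquad\qquad a_3=n+\alpha L,\quad16\le\alpha\le24.$$
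From $\log D_i=R_i^2/2-na_i+O(\log n)$ and the choice of $R_4$,
$$e^{-4nL}D\le D_0\le D,\qquad D_1\asymp D,\qquad D_2+D_3\le e^{-n^2}D,\qquad D_4\asymp De^{-200L^2}.\tag{4.4}$$

Let $t_s=-(1+sL/n)^2$ for $0\le s\le20$, and measure position by the coordinate $(y-n)/L$. At time $t_s$, up to errors $o(1)$:

- zone 1 has right end $s$ and contains zone 0;
- zone 2 has right end $b$, and its left end lies far inside zone 1;
- zone 3 is $[\alpha-4,\alpha+4]$;
- zone 4 has left end $80-3s$.

**Step 2: The masses $m_3$ and $m_4$.** Before time $t_s$, paths can enter only through barriers 1 and 4. Lemma 4.3 and (4.4) give
$$\mathbb P(T<0)\le CD,\qquad\mathbb P(T\le t_s)\le CDe^{-s^2L^2/2}.\tag{4.5}$$
On the other hand, $U\ge n$ when $y\ge a_1-nx+1$. By Lemma 4.2, the $\mathbb P$-mass of this event is at least its $\mathbb W$-mass, which is explicit. Thus
$$\mathbb P\big(U(t_s,Y_{t_s})\ge n\big)\ge De^{-2n-s^2L^2/2}.\tag{4.6}$$
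We consider four cases.

*Let $\alpha\in\{20,22\}$.* At time $t_{19}$, zone 3 overlaps each of zones 1 and 4 by at least $L-o(L)$. By Lemma 4.4(a), the paths in (4.6) reach $a_4+n$ with conditional probability $1-o(1)$. Since $\beta\ge0$, they then end above $a_4$ with conditional probability $1-o(1)$. Hence
$$m_4\ge De^{-181L^2}\qquad(\alpha=20,\,22).\tag{4.7}$$

*Let $\alpha\in\{16,24\}$.* At time $t_{19.5}$ there is a free interval of length $L/4$. In the above coordinate it is $[20.5,20.75]$ when $\alpha=16$, and $[19.6,19.85]$ when $\alpha=24$. At time $t'=-(1-M/n)^2$, the interval $[n+M,n+2M]$ is free.

A path that enters after $t_{19.5}$ and ends above $a_4$ must cross the first interval before $t'$, or the second after $t'$. Since $t'-t_{19.5}=O(M/n)$, Lemma 4.4(b) bounds the conditional probability of this by $2e^{-cL^2n/M}+2e^{-cM^2}$. Together with (4.5), this gives
$$m_4\le De^{-190L^2}\qquad(\alpha=16,\,24).\tag{4.8}$$

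*Let $b=0$.* At time $t_6$, the interval with coordinates $[6.05,11.95]$ is free and lies below $a_3$. By (4.5) and Lemma 4.4(b) with $\Delta=-t_6=1+o(1)$,
$$m_3+m_4\le De^{-16L^2}\qquad(b=0).\tag{4.9}$$

*Let $b=19$.* Use (4.6) with $s=0$ and Lemma 4.4(a) with $z=n+18.8L$. Once the path reaches $z$, a Brownian increment of $5.2L$ over the remaining time $1-o(1)$ takes it above $a_3$. Since $5.2^2/2<14$,
$$m_3+m_4\ge De^{-14L^2}\qquad(b=19).\tag{4.10}$$

**Step 3: The masses $m_0$ and $m_1$.** Call a quantity *negligible* if it is $O(e^{-cM^2}D)$. By (4.4), such a quantity is also $O(e^{-cM^2}D_0)$, for a smaller $c$. Let $\mathbb P^1$ and $\mathbb P^{01}$ be the measures in which only the indicated barriers are kept.

We first show that $\mathbb P^1(a_1<Y_0<a_2)$ is negligible. Take $x=1-M/(4n)$ and $u=M^2/100$. By Lemma 4.4(c), the paths with $U\le u$ at that time contribute at most $2e^uD_1\Phi(4-M/4)$, which is negligible.

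The paths with $U>u$ have mass at most $2D_1$, by (4.3). By Lemma 4.4(a), they reach $n-M/2$ except with conditional probability $2e^{-u}$. They then end below $a_2$ with conditional probability at most $e^{-cM^2}$. This proves the claim.

By Lemma 4.2,
$$\mathbb P^{01}(Y_0>a_0)\le\frac{D_0+D_1}{1-e^{-2w_0}},\qquad\mathbb P^{01}(Y_0>a_2)\ge\mathbb P^1(Y_0>a_2),\qquad\mathbb P^1(Y_0>a_1)\ge D_1.$$
Therefore
$$m_0+m_1\le\mathbb P^{01}(a_0<Y_0<a_2)\le D_0+\text{negligible}.\tag{4.11}$$

For a lower bound, let
$$G=\{Y_{-\tau}\le a_0-n\tau+c_0n(1+\tau)\text{ for all }\tau\ge1/4\},$$
where $c_0>0$ is a small absolute constant. Up to $o(1)(1+x^2)$, the five functions $(a_i-a_0+nx^2-R_ix)/n$ are
$$x^2-\frac x3,\qquad x^2-x+\frac49,\qquad x^2+\frac{13}9,\qquad x^2+\frac{13}9,\qquad x^2-3x+\frac{40}9.$$
Each exceeds $3c_0(1+x^2)$ on $x\ge1/2$, if $c_0$ is small enough.

Thus, on $G$ and for $x\ge1/2$, we have $(a_i-Y_t)/x\ge R_i+c_0nx$. It follows that $U+\beta\le Cne^{-c_0^2n^2x^2/2}$ along these paths. In particular, $T>-1/4$ and $Z_{-1/4}\ge1-e^{-cn^2}$ on $G$. Moreover, $\mathbb Q_0(G)\ge1-e^{-cn^2}$, directly from the definition of $\mathbb W$. The martingale property and (4.2) now give
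$$\mathbb P(G,\,Y_0>a_0)\ge\int_G\big(1-e^{-2U(-1/4,\,Y_{-1/4})}\big)\,d\mathbb P\ge(1-e^{-cn^2})D_0.$$

At $x=1/2$ the interval $[0.6n,0.9n]$ is free. So $\mathbb P(G,\,Y_0>a_2)$ is negligible, by (4.5) and Lemma 4.4(b). Hence
$$\mathbb P(G,\,a_0<Y_0<a_2)\ge D_0-\text{negligible}.\tag{4.12}$$

Define $\psi(d)=\mathbb P^{01}(a_0<Y_0<a_1)/D_0$. By translation this depends only on $d$, and $\psi\le2$ by (4.11). On $(a_0,a_2)$, the density of $Y_0$ under $\mathbb P$ is at most its density under $\mathbb P^{01}$. By (4.11) and (4.12), the two total masses on this interval differ negligibly. Consequently, up to negligible errors,
$$m_0+m_1=D_0,\qquad m_0=\psi(d)D_0,\qquad m_0=\mathbb P(G,\,a_0<Y_0<a_1).\tag{4.13}$$

**Step 4: The function $\psi$ is not constant.** After time $-1/4$, paths can enter only through barrier 0. So $\mathbb P(G,\,T<0)\le CD_0$.

Let $d=4n/9$ and $x=(R_0+L/2)/n$. At this time, zones 0 and 1 are $L+o(L)$ apart. By Lemma 4.3, the paths of $G$ that have already entered have mass $o(D_0)$. By Lemma 4.4(b), those that enter later end above $a_1$ with conditional probability $o(1)$. Then (4.12) and (4.13) give $\psi(4n/9)\ge1-o(1)$.

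Next let $d=4n/9-3L$ and $x=(R_0-L/2)/n$. At this time, zones 0 and 1 overlap by $2L/3+o(L)$. By Lemma 4.4(c), the paths with $U\le n$ that end above $a_0$ have mass at most
$$2e^n\big[D_0\Phi(4-L/2)+CD\,\Phi(-n)\big]=o(D_0).$$
The paths of $G$ with $U>n$ have already entered, so their mass is at most $CD_0$. By Lemma 4.4(a), with conditional probability $1-o(1)$ they reach $a_1+n/4$ and end above $a_1$. Thus (4.13) gives $\psi(4n/9-3L)=o(1)$.

**Step 5: The boxes.** Choose $\epsilon\asymp\exp(-n^{17/10})$ with $3L/\epsilon$ an integer. Negligible quantities are then $o(\epsilon^2D_0)$, while $n\epsilon=o(e^{-200L^2})$.

By Step 4 and the pigeonhole principle, the range of $d$ contains an interval $[d^*,d^*+\epsilon]$ such that
$$\psi(d^*+\epsilon)-\psi(d^*)\ge\frac{\epsilon}{6L}.\tag{4.14}$$
Use the coordinates $z=(a_0,d,b,\alpha,a_4)$. Both boxes are given by
$$|a_0+d^*|\le\epsilon^2,\qquad d^*\le d\le d^*+\epsilon,\qquad0\le b\le19,\qquad|a_4-a_4^*|\le\frac1n,$$
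with $\alpha\in[16,20]$ for $\mathcal B_1$ and $\alpha\in[22,24]$ for $\mathcal B_2$. On both boxes $|a_1|\le2\epsilon$. So the previous steps apply, and (ii) holds.

Let $D_0^*$ be the value of $D_0$ at $a_0=-d^*$. Define the invertible matrix $\Lambda$ and the vector $m^*$ by
$$\Lambda m=\Big(m_0+m_1,\ \ m_0,\ \ m_3+m_4,\ \ m_4,\ \ \sum_j(1-e^{-2\bar w_j})m_j\Big),$$
$$\Lambda m^*=\Big(D_0^*,\ \ \frac{\psi(d^*)+\psi(d^*+\epsilon)}2D_0^*,\ \ De^{-15L^2},\ \ De^{-185L^2},\ \ D_0^*+D+De^{-200L^2}\Big).$$
We check the signs of the five components of $\Lambda(m-m^*)$.

1. On the faces $a_0=-d^*\pm\epsilon^2$, (4.13) gives $m_0+m_1=D_0^*\big(e^{\mp n\epsilon^2}+o(\epsilon^2)\big)$.
2. By (4.13), $m_0=D_0^*\big(\psi(d)+O(n\epsilon^2)\big)$. The signs on the faces in $d$ follow from (4.14).
3. The signs on the faces in $b$ follow from (4.9) and (4.10).
4. The signs on the faces in $\alpha$ follow from (4.7) and (4.8). They are opposite in order on the two boxes.
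5. By (4.3), the fifth component of $\Lambda m$ is $\sum_iD_i=D_0^*+D+D_4+O(n\epsilon D)$. On the faces $a_4=a_4^*\pm1/n$, we have $D_4=e^{\mp1}De^{-200L^2}$.

This proves (i). The map therefore has a zero, so $m^*$ is a value of $m$ and has positive entries. ∎

### Proof of Theorem 4.1

Fix $n$ and the objects of Proposition 4.1, and let $\mathcal B=\mathcal B_1\cup\mathcal B_2$. By continuity there is $\delta>0$ such that, for every $r\in[1,1+\delta]$, the map
$$z\longmapsto\Lambda\Big(e^{-2(r-1)\bar w_j}\,m_j(a(z),rw)-m_j^*\Big)_{0\le j\le4}\tag{4.15}$$
is crossing on both boxes. Countably many intervals $I=[k_0,(1+\delta)k_0]$ cover $(0,\infty)$. It therefore suffices to find a comeagre set that works for all $k$ in one such interval. Fix $I$ and, until Step 4, a number $K$.

**Step 1: Schemes.** A *scheme of order $q$* consists of the following objects, for $1\le l\le q$ and $0\le i\le4$:

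- points $\eta_i^l$, and continuous functions $\chi_i^l$ with disjoint compact supports and $\chi_i^l(\eta_i^l)=1$;
- continuous real functions $y_i^l$ of $(k,\mu,z^1,\dots,z^q)\in I\times\mathcal M_K\times\mathcal B^q$;
- invertible $5\times5$ matrices $\Lambda^l$;
- disjoint compact intervals $J_1^l,J_2^l$ such that $y_3^l-y_1^l\in J_e^l$ whenever $z^l\in\mathcal B_e$.

Given $\gamma\in\mathcal M_K$, define the following functions of $(k,\mu,z^1,\dots,z^q)$:
$$\widetilde Q=Q^{k,\mu}+\sum_{l,i}\big(y_i^l-Q^{k,\mu}(\eta_i^l)\big)\chi_i^l,\qquad\nu=\widetilde Q_\#\gamma,$$
$$g^l=\Lambda^l\big(F^{k,\nu}(y_i^l)-\Phi(\eta_i^l)\big)_{0\le i\le4}.$$
We say that $\gamma$ *fits* the scheme if, for every $(k,\mu)$, the map $g=(g^1,\dots,g^q)$ is crossing on each of the $2^q$ boxes $\mathcal B_{e_1}\times\dots\times\mathcal B_{e_q}$.

By Lemma 3.1, $\nu$ and $g$ are jointly continuous in all their variables, when $\gamma$ carries the weak topology. The other variables range over a compact set. Hence the measures that fit a scheme form a weakly open subset of $\mathcal M_K$. Every measure fits the empty scheme.

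**Step 2: A scheme produces solutions.** Let $\gamma$ fit the scheme, and fix $k\in I$ and $e\in\{1,2\}^q$. Let $\mathcal S_e$ be the set of $\mu\in\mathcal M_K$ such that
$$\mu=Q^{k,\mu}_\#\gamma\qquad\text{and}\qquad Q^{k,\mu}(\eta_3^l)-Q^{k,\mu}(\eta_1^l)\in J_{e_l}^l\quad(1\le l\le q).$$
These sets are compact and pairwise disjoint. We show that they are nonempty.

Since $\mathcal M_K$ is connected, the signs of $g$ on the faces of $\mathcal B_{e_1}\times\dots\times\mathcal B_{e_q}$ do not depend on $\mu$. Change signs so that each component is positive on its upper face, and let $\Pi$ be the projection onto this box. By the Schauder–Tychonoff theorem, the map
$$(\mu,\mathbf z)\longmapsto\big(\nu,\ \Pi(\mathbf z-g)\big)$$
has a fixed point.

The sign conditions prevent this fixed point from lying on a face, so $g=0$ there. Since also $\nu=\mu$, we obtain $y_i^l=Q^{k,\mu}(\eta_i^l)$ for all $i$ and $l$. Thus $\widetilde Q=Q^{k,\mu}$ and $\mu\in\mathcal S_e$.

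**Step 3: Extending a scheme.** Suppose that $\gamma$ has compact support, satisfies $|\gamma|<K$ and fits a scheme of order $q$. The associated measures $\nu$ are supported in one compact interval.

For large $A$, define $\eta_0<\dots<\eta_4$ and $\gamma_A$ by
$$1-\Phi(\eta_i)=\frac{n\varphi(A)}A\sum_{j\ge i}e^{-2\bar w_j}m_j^*,\qquad\gamma_A=\gamma+\frac1{k_0A}\sum_iw_i\delta_{\eta_i}.$$
The points $\eta_i$ tend to infinity with $A$. We can therefore choose functions $\chi_i$ for them whose supports avoid the support of $\gamma$ and those of the earlier $\chi_i^l$. Put
$$y_i=A+\frac nA\,a_i(z^{q+1})+\frac1A\log\kappa(k,\nu).$$
By Proposition 4.1(ii), $y_3-y_1$ has disjoint compact ranges for $z^{q+1}\in\mathcal B_1$ and $z^{q+1}\in\mathcal B_2$.

With these additions, the measure associated with $\gamma_A$ is $\nu_A=\nu+(k_0A)^{-1}\sum_iw_i\delta_{y_i}$. Choose the invertible matrix $\Lambda^{q+1}$ so that, with $y_5=\infty$,
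$$g^{q+1}=\Lambda\Big(\frac{Ae^{2\bar w_j}}{n\varphi(A)}\big[F^{k,\nu_A}(y_{j+1})-F^{k,\nu_A}(y_j)\big]-m_j^*\Big)_{0\le j\le4}.$$
This defines a scheme of order $q+1$ that extends the given one.

Apply Lemma 4.1 with weights $rw$, where $r=k/k_0$. The translation of the barriers by $n^{-1}\log\kappa$ cancels the factor $\kappa$ in the limit. Hence $g^{q+1}$ converges uniformly to (4.15) as $A\to\infty$. Since $|\nu_A-\nu|=O(1/A)$, Lemma 3.1 shows that $g^1,\dots,g^q$ converge uniformly to their former values. So, for each sufficiently large $A$, the measure $\gamma_A$ fits the extended scheme.

**Step 4: The category argument.** In the Banach–Mazur game, two players alternately choose nonempty open sets, each contained in the previous one. If the second player can force the intersection to lie in a given set, then that set is comeagre [6, Theorem 8.33]. We give her a strategy in $\mathcal C$.

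She first shrinks her opponent's set so that $|df|<K$ on it, for some $K$. Suppose that, at a later stage, she is handed an open set $O$ on which every $df$ fits her current scheme. She picks $f\in O$.

For large $R$, the restriction $\gamma$ of $df$ to $[-R,R]$ also fits the scheme, by openness. Step 3 gives an extended scheme and a measure $\gamma_A$ that fits it.

Choose $\tilde f\in\mathcal C$ equal to $f$ on $[-R,R]$, with $d\tilde f$ so close to $\gamma_A$ in the weak topology that it also fits the extended scheme. This only requires smoothing five atoms and adding a small positive density outside $[-R,R]$. We may arrange that
$$\|\tilde f-f\|_\infty\le df\big(\mathbb R\setminus[-R,R]\big)+\frac{2\bar w_4}{k_0A}.$$
Thus $\tilde f\in O$ when $R$ and $A$ are large. She responds with the nonempty open set of those $f\in O$ for which $df$ fits the extended scheme.

For any $f$ in the final intersection, $df$ fits schemes of every order, each extending the previous one. Fix $k\in I$. By Step 2, each sequence $e\in\{1,2\}^{\mathbb N}$ determines a decreasing sequence of nonempty compact sets $\mathcal S_{(e_1,\dots,e_q)}$ of solutions of (3.3). Their intersection is nonempty, and different sequences give disjoint intersections. This proves the first assertion.

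For the second assertion, play the same game in the closed subspace $\{f\in\mathcal C:f=f_0\text{ on }[-R_0,R_0]\}$, always taking $R\ge R_0$. This subspace is a Baire space, so the resulting comeagre set is dense in it. ∎

## 5. Construction of the equilibria

**Theorem 5.1.** *There is a comeagre, hence dense, set of $f\in\mathcal C$ with the following property. For all $\rho>0$, $\sigma>0$ and $N\ge2$, the market with $V=f(\eta)$ has continuum many equilibria in the sense of Definition 2.2. Their pricing rules are pairwise different, and so are their laws of terminal demand.*

*Moreover, for every $f_0\in\mathcal C$ and $\varepsilon>0$, there is an $f$ with this property such that $|f(\eta)-f_0(\eta)|<\varepsilon$ always, and $f(\eta)=f_0(\eta)$ with probability at least $1-\varepsilon$.*

*Proof.* Take $f$ as in Theorem 4.1, and put $k=\sigma\rho/(2N)$. By Theorem 3.1, each solution $\mu$ of (3.3) yields an equilibrium. Its pricing rule determines $\mu$, because $\mu=dH(1,\cdot)$ in the normalised variables. Its law of terminal demand determines $Q^{k,\mu}$, and hence also determines $\mu$ by (3.3). The last statement follows from Theorem 4.1 on choosing $R_0$ with $2\Phi(-R_0)\le\varepsilon$. ∎

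**Remark.** Apply Step 3 of the proof of Theorem 4.1 to $\gamma=0$ and the empty scheme, and then apply Step 2. For each $\rho>0$, this gives a variable $V$ with six values and arbitrarily small range for which (1.1)–(1.3) has at least two solutions.

## 6. Conclusion and further remarks

With risk neutral market makers, the distribution of the asset value determines the Markovian pricing rule. We have shown that any positive risk aversion destroys this property for generic distributions. The compactness method of [4] therefore cannot be replaced by an argument that also yields uniqueness throughout their class. No sufficient condition for uniqueness can hold on a nonempty open subset of $\mathcal C$.

The result has two limitations. First, genericity is meant in the sense of Baire category. The theorem does not decide uniqueness for a prescribed distribution, such as the uniform one.

Second, our construction tells equilibria apart by their behaviour after very large orders, which are rare. For small risk aversion, some limitation of this kind is unavoidable. By Lemma 3.1, the law of $Y/\sigma$ in any of the equilibria of Theorem 3.1 is within $k\,(\sup f-\inf f)$ of Wiener measure in total variation. Whether strongly risk averse market makers admit equilibria that differ substantially with high probability remains open.

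The tail model retains only the quadratic term of the Girsanov density (3.2), apart from factors that depend on the terminal value. The path dependence of that term comes from the zero-utility pricing condition. Our theorem therefore makes no claim about the model of [2], in which dealers price by marginal utility.
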